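# A Lindblad equation for electron transport with an error bound independent of time and system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum master equation (QME) of Lindblad form is derived for the many-body density matrix of noninteracting orbitals coupled to metal leads at arbitrary bias and temperature. Its jump operators contain the Fermi functions at the complex resonance energies of the junction. For wide-band leads we prove that its solution stays within trace distance $38\eta$ of the exact density matrix, for all times and initial states. Here $\eta\le 1/20$ is the sum of the level widths divided by their distances from the nearest poles of the Fermi functions. The bound does not involve the number of orbitals, the level spacing or a relaxation time, and its order in $\eta$ is optimal. In contrast, the Redfield, secular and universal Lindblad equations have errors arbitrarily close to one in some large junctions with arbitrarily small $\eta$. The construction is extended to energy-dependent leads.

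## I. Introduction

Master equations describe transport through a quantum dot or molecule as a sequence of charging and discharging events. Harbola, Esposito and Mukamel [1] derived such an equation for noninteracting orbitals between two leads, to second order in the tunneling amplitudes. It holds at arbitrary bias and retains the coherences between states of equal charge, but it can violate positivity. They obtained the Lindblad form in two limits: at high bias, where the equation of Gurvitz and Prager [2] is recovered, and in the rotating wave approximation (RWA). No error estimate was given.

The RWA equation had been justified by Davies [3]. Merkli [4] proved that it is accurate at all times for a fixed system that satisfies a golden rule condition. Kiršanskas, Franckié and Wacker [5], Nathan and Rudner [6] and Davidović [7] found Lindblad equations that avoid the RWA. Agerskov and Nathan [8] obtained a Markovian equation with an exponentially small residual, which is not of Lindblad form.

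Bounds uniform in time beyond the RWA are recent. That of Ikeuchi and Mori [9] contains the inverse Liouvillian gap and constants that depend on the dimension. Pei and Chen [10] reached an error of second order in the coupling for a fixed finite system in a thermal bath, assuming rapid mixing. Bounds in the thermodynamic limit concern local observables [11], and uniformity in both time and size is posed as a problem in Ref. [9]. These works allow interactions. For noninteracting electrons one also has an exact QME with time-dependent coefficients [12], Lyapunov equations for the one-particle density matrix [13], and a detailed analysis of semigroup approximations for one level [14].

In this paper we construct a time-independent Lindblad equation for the model of Ref. [1] whose error, measured on the full many-body state, is uniform in both time and size. No gap or mixing assumption is made, and the temperature may be zero. We take from Refs. [5–7] the idea of putting square roots of Fermi functions in the jump operators. The new step is to evaluate them on the non-Hermitian Hamiltonian of the junction and then apply a Löwdin orthogonalization [15]. All resonance energies and widths remain exact, so errors do not accumulate.

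Section II gives the QME and its error bound, and Sec. III its limiting cases. In Sec. IV two models show that the order of the bound is optimal and that the standard equations do not satisfy it. Section V treats energy-dependent leads, and Sec. VI concludes. The upper bounds are proved in the appendices.

## II. The quantum master equation

### A. Model

We set $\hbar=k_B=1$. The junction Hamiltonian is

$$
H_{\rm tot}=c^\dagger hc+\sum_\alpha\int\frac{d\omega}{2\pi}\Big[\omega\, b_\alpha^\dagger(\omega) b_\alpha(\omega)+\big(c^\dagger W_\alpha(\omega) b_\alpha(\omega)+{\rm h.c.}\big)\Big].\tag{1}
$$

Here $c$ is the column of annihilation operators of $M$ orbitals and $h={\rm diag}(\epsilon_s)$. The lead operators have anticommutator $2\pi\delta(\omega-\omega')$. The matrix $W_\alpha$ has one column for each channel of lead $\alpha$; in the notation of Ref. [1] its entries are $\sqrt{2\pi n_\alpha}\,T_s^{(\alpha)}$.

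Initially the leads are uncorrelated with the system. They have Fermi functions $f_\alpha$, with chemical potentials $\mu_\alpha$ and temperatures $T_\alpha\ge0$. We define

$$
g_\alpha^+=f_\alpha^{1/2},\qquad g_\alpha^-=(1-f_\alpha)^{1/2}.
$$

Let $U(\omega)$ be the matrix formed by all the blocks $g_\alpha^\pm W_\alpha$ placed side by side, and let $\Pi$ project on its $+$ columns.

The Heisenberg equations are linear, so $c(t)=X_tc+\xi_t$, where $\xi_t$ is linear in the lead operators. The noise matrix $(N_t)_{jk}=\langle\xi_{t,k}^\dagger\xi_{t,j}\rangle$ is

$$
N_t=\int\frac{d\omega}{2\pi}A_t\Pi A_t^\dagger,\qquad A_t(\omega)=-i\int_0^t ds\,e^{-i\omega s}X_{t-s}\,U(\omega).\tag{2}
$$

By Wick's theorem, $X_t$ and $N_t$ determine the exact reduced evolution $\Lambda_t$ of any initial state. We measure the error of a QME $\dot\rho=\mathcal L\rho$ by

$$
\mathcal E=\sup_{t\ge0}\ \sup_\rho\ \tfrac12\big\|\Lambda_t\rho-e^{t\mathcal L}\rho\big\|_1 .\tag{3}
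$$

The state $\rho$ is any density matrix that commutes with fermion parity. It need not be Gaussian, and it may be entangled with any number of uncoupled spectator orbitals. The symbols $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ denote the trace, Hilbert–Schmidt and operator norms.

Until Sec. V the leads are wide-band, so each $W_\alpha$ is constant. With $\Gamma_\alpha=W_\alpha W_\alpha^\dagger$ and $\Gamma=\sum_\alpha\Gamma_\alpha$, one has

$$
H=h-\tfrac i2\Gamma,\qquad X_t=e^{-iHt},\qquad G(z)=(z-H)^{-1}.\tag{4}
$$

Eigenvectors of $h$ that are annihilated by $\Gamma$ evolve freely, and we count them as spectators. All eigenvalues of $H$ then lie in the open lower half-plane. They may be degenerate or arbitrarily close to the real axis.

Our small parameter is

$$
\eta=\sum_\alpha\eta_\alpha,\qquad \eta_\alpha=\sum_s\frac{\Gamma_{ss}}{|\epsilon_s-\mu_\alpha+i\pi T_\alpha|}.\tag{5}
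$$

A completely filled or empty lead has $\eta_\alpha=0$. In general $\eta_\alpha\le{\rm tr}\,\Gamma/\pi T_\alpha$, and ${\rm tr}\,\Gamma$ is fixed by the contacts. It is the same, for example, for chains of every length attached at their end sites.

### B. Construction

We continue $g_\alpha^\pm$ from the real axis into the plane cut along $z=\mu_\alpha\pm iy$, $y\ge\pi T_\alpha$. At $T_\alpha=0$ these functions equal 0 or 1 on each side of the line ${\rm Re}\,z=\mu_\alpha$. The dressed couplings are

$$
V_\alpha^\pm=g_\alpha^\pm(H)\,W_\alpha .\tag{6}
$$

Let $Q^\pm\ge0$ be the unique solutions of

$$
i\,(HQ^\pm-Q^\pm H^\dagger)=\sum_\alpha V_\alpha^\pm V_\alpha^{\pm\dagger},\tag{7}
$$

and put

$$
S=(Q^++Q^-)^{1/2},\qquad H'=S^{-1}HS,\qquad h'=\tfrac12(H'+H'^\dagger).\tag{8}
$$

Denote the columns of $S^{-1}V_\alpha^\pm$ by $v_{\alpha j}^\pm$. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the QME reads

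$$
\dot\rho=-i[c^\dagger h'c,\rho]+\sum_{\alpha,j}\Big(\mathcal D[c^\dagger v_{\alpha j}^+]\,\rho+\mathcal D[v_{\alpha j}^{-\dagger}c]\,\rho\Big).\tag{9}
$$

Equation (9) is of Lindblad form, and building it requires only $M\times M$ matrices. For two single-channel leads it has four jump operators, one for each of the four processes of Ref. [1]. It couples the $n$-electron block of $\rho$ only to the blocks with $n\pm1$ electrons.

Let $D^\pm=\sum_{\alpha,j}v_{\alpha j}^\pm v_{\alpha j}^{\pm\dagger}$ and $C'=S^{-1}Q^+S^{-1}$, so that $0\le C'\le1$. Multiplying Eq. (7) by $S^{-1}$ on both sides gives

$$
i(H'-H'^\dagger)=D^++D^-,\qquad i(H'C'-C'H'^\dagger)=D^+ .\tag{10}
$$

The one-particle propagator and noise matrix of the QME are therefore (Appendix A)

$$
X_t'=S^{-1}e^{-iHt}S,\qquad N_t'=C'-X_t'C'X_t'^\dagger .\tag{11}
$$

### C. Main result

*If $\eta\le1/20$, Eqs. (6)–(9) are well defined and*

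$$
\boxed{\ \mathcal E\le38\,\eta\ }\tag{12}
$$

*for any number of orbitals and leads. The steady state of the coupled orbitals is within trace distance $8\eta$ of the exact one. The steady particle current $I_\alpha'$ carried by the jumps of lead $\alpha$ and the exact Landauer current $I_\alpha$ satisfy*

$$
|I_\alpha'-I_\alpha|\le c\,\eta\,\|\Gamma_\alpha\|,\tag{13}
$$

*where $c$ is a numerical constant.*

Appendix A reduces the many-body error to trace norms of one-particle matrices. Appendix B splits the exact one-particle matrices into resonance terms and integrals along the cuts. The integrands are products of two factors with small Hilbert–Schmidt norms, which is why $M$ does not appear.

## III. Limiting cases

### A. High bias

Take two leads at zero temperature, with $\mu_R<\epsilon_s<\mu_L$ for all $s$. The real part of an eigenvalue of $H$ is an expectation value of $h$, so it also lies in the bias window. Hence $V_L^+=W_L$, $V_R^-=W_R$ and $V_L^-=V_R^+=0$.

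Equation (7) then gives $S=1$, and Eq. (9) is exactly the high-bias equation of Refs. [1,2]. For noninteracting electrons, Eq. (12) thus bounds the error of that equation at finite bias for all times.

### B. Weak coupling and the rotating wave approximation

Let $\Gamma\to0$ at fixed $h$. Then $g_\alpha^\pm(H)=g_\alpha^\pm(h)+O(\Gamma)$ and $S=1+O(\Gamma)$. Since $[h,S]$ is anti-Hermitian, $h'=h+O(\Gamma^2)$. At leading order Eq. (9) becomes the equation of Ref. [5], with couplings $g_\alpha^\pm(h)W_\alpha$.

For distinct $\epsilon_s$, averaging over the free motion leaves the birth and death equation of Ref. [1]. Its rates are $(\Gamma_\alpha)_{ss}f_\alpha(\epsilon_s)$ and $(\Gamma_\alpha)_{ss}[1-f_\alpha(\epsilon_s)]$. Neither simplification is uniform in $M$, as Sec. IV B shows.

## IV. Model calculations

### A. One level: the order η is optimal

Consider one level and one lead, with $x=\epsilon-\mu>0$, $x\ge\pi T$ and $\eta\le1/20$. Then $\eta\le\Gamma/x\le\sqrt2\,\eta$. The exact occupation evolves as $n\mapsto e^{-\Gamma t}n+N_t$.

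Any time-independent Lindblad equation that respects parity gives maps $\chi_t$ of $[0,1]$ with $\chi_{2t}=\chi_t\circ\chi_t$. Each $\chi_t$ is within $\mathcal E$ of the exact map, and the exact map is a contraction. Comparing the two evolutions of the empty level gives

$$
3\mathcal E\ge|N_{2t}-N_t-e^{-\Gamma t}N_t| .
$$

For $\tau>0$ we have $\int\frac{d\omega}{2\pi}f e^{i\omega\tau}=Te^{i\mu\tau}/(2i\sinh\pi T\tau)$. Equation (2) then yields

$$
N_{2t}-N_t-e^{-\Gamma t}N_t=-\Gamma\int_t^{2t}\!ds\int_0^t\!ds'\,e^{-\Gamma(s+s')/2}\,\frac{T\sin x(s-s')}{\sinh\pi T(s-s')} .
$$

Choose $t=1/x$ and set $u=x(s-s')$. Since $\pi T\le x$, we have $T/\sinh\pi T(s-s')\ge x/(\pi\sinh u)$. Therefore

$$
3\mathcal E\ge\frac{\Gamma}{\pi x}\,e^{-3\Gamma/2x}\int_0^2du\,\min(u,2-u)\,\frac{\sin u}{\sinh u}.
$$

The ratio $\sin u/\sinh u$ decreases on $[0,2]$. It exceeds $0.71$ at $u=1$ and $0.25$ at $u=2$, so the integral exceeds $0.48$. Every such equation thus has

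$$
\mathcal E\ge\eta/25 .\tag{14}
$$

As a general bound in terms of $\eta$, Eq. (12) can be improved only in its constant.

### B. Many levels: failure of the second-order equations

Let $\mu_L=0$, and let the right lead be empty. Place one orbital at $\epsilon_0=x>0$ and $m$ orbitals at distinct energies $\epsilon_j\in[-2x,-x]$. In terms of the unit vectors $e_s$, the couplings are

$$
W_L=\sqrt\gamma\,e_0,\qquad W_R=\sqrt\gamma\,e_0+\delta\sum_{j=1}^m e_j .
$$

For $m\delta^2\le\gamma$ we have $\eta\le3\gamma/x$, which can be as small as we like.

The left lead touches a single eigenorbital, the right Fermi function is constant, and the level shifts cancel in the wide-band limit. The Redfield equation of Ref. [1] and the Lindblad equations of Refs. [5–7] therefore coincide:

$$
\dot\rho=-i[c^\dagger hc,\rho]+\gamma p\,\mathcal D[c_0^\dagger]\rho+\gamma(1-p)\mathcal D[c_0]\rho+\mathcal D[W_R^\dagger c]\rho,\tag{15}
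$$

with $p=f_L(x)<1/2$.

Let $\psi=G(\omega)W_L$. The exact steady occupation of orbital $j$ is $\int f_L|\psi_j|^2d\omega/2\pi$, whereas Eq. (15) gives $p\int|\psi_j|^2d\omega/2\pi$. Solving for $\psi$, with $\sigma=\delta^2\sum_{j\ge1}(\omega-\epsilon_j)^{-1}$, we find

$$
\psi_j=\frac{-i\delta\,y}{2(\omega-\epsilon_j)},\qquad y=W_R^\dagger\psi=\frac{\gamma}{(\omega-x+i\gamma/2)(1+i\sigma/2)+i\gamma/2}.
$$

Set $\omega=\epsilon_j+\delta^2u$ and $a_j=\epsilon_j-x$. As $\delta\to0$,

$$
|\psi_j|^2d\omega=\frac{|y|^2}{4u^2}\,du\ \longrightarrow\ \frac{\gamma^2\,du}{4\,|(a_j+i\gamma)u+\frac i2(a_j+i\gamma/2)|^2},
$$

uniformly for bounded $u$. Since $y$ is a transmission amplitude, $|y|\le1$, so dominated convergence applies. The exact and approximate occupations tend to

$$
f_L(\epsilon_j)\,\frac{\gamma^2}{4a_j^2+2\gamma^2}\qquad\text{and}\qquad p\,\frac{\gamma^2}{4a_j^2+2\gamma^2},\tag{16}
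$$

respectively. Equation (15) samples the left Fermi function at the energy of orbital 0, although the electron ends up in orbital $j$.

We have $f_L(\epsilon_j)\ge1/2$ and $|a_j|\le3x$. For small $\delta$, the mean charges of the $m$ narrow levels in the two steady states therefore differ by at least $m\kappa$, where

$$
\kappa=\frac{(1/2-p)\,\gamma^2}{2(36x^2+2\gamma^2)} .
$$

Both states are Gaussian and number conserving, so this charge has variance at most $m/4$ in each. Chebyshev's inequality, applied at the midpoint of the two means, gives

$$
\tfrac12\|\rho_{\rm exact}-\rho_{(15)}\|_1\ge1-\frac{2}{m\kappa^2}.\tag{17}
$$

The same bound holds for the RWA equation, which leaves these levels empty. At fixed $\gamma/x$, however small, the errors of all these equations approach the maximal value 1 as $m$ grows. For $\gamma/x\le1/60$ the error of Eq. (9) stays below $114\gamma/x$.

## V. Energy-dependent leads

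Now let $U(\omega)$ be square integrable, and define

$$
\Sigma(z)=\int\frac{d\omega}{2\pi}\frac{U(\omega)U(\omega)^\dagger}{z-\omega},\qquad G(z)=[z-h-\Sigma(z)]^{-1}.
$$

Choose a continuous, piecewise linear function $d(\omega)\ge0$ of compact support, such that $\Omega=\{z:|{\rm Im}\,z|<d({\rm Re}\,z)\}$ contains all $\epsilon_s$. Let $k$ be the number of straight pieces in each of the contours $\mathcal C_\pm=\{\omega\pm id(\omega):\omega\in\mathbb R\}$. We assume:

1. $U$ continues analytically to a neighborhood of $\bar\Omega$. Then $\Sigma$ continues from the upper half-plane down to $\mathcal C_-$.
2. $\|U\|_2^2\le\Gamma_0$ on $\mathbb R\cup\bar\Omega$, and $\|\Sigma\|\le\Gamma_0$ above $\mathcal C_-$.
3. The junction has no bound state, so $G$ has no real pole.

Band edges and zero-temperature Fermi edges are allowed outside $\bar\Omega$. The small parameter is

$$
\eta_0=\Gamma_0\int_{\mathcal C_-}\frac{|dz|}{r(z)^2},\qquad r(z)=\min_s|z-\epsilon_s| .\tag{18}
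$$

The definitions of $H$ and $V$ are replaced by

$$
Z=\oint_{\partial\Omega}\frac{dz}{2\pi i}\,G,\qquad HZ=\oint_{\partial\Omega}\frac{dz}{2\pi i}\,zG,\qquad V=\oint_{\partial\Omega}\frac{dz}{2\pi i}\,GU,\tag{19}
$$

and the $V_\alpha^\pm$ are the blocks of $V$. Equations (7)–(9) are unchanged. In Appendix C we prove the following.

*There is a constant $c_k$, depending only on $k$, such that for $\eta_0\le1/c_k$ this QME is well defined and*

$$
\mathcal E\le c_k\,\eta_0 .\tag{20}
$$

## VI. Conclusions

The junction of Ref. [1] is described by a Lindblad equation at any bias and level spacing, provided the parameter $\eta$ is small. For wide-band leads, the best worst-case error of a time-independent Lindblad equation lies between $\eta/25$ and $38\eta$, whatever the number of orbitals. The explicit QME (9) achieves the upper bound, while the second-order equations of Refs. [1,5–7] satisfy no bound of this kind.

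The proofs require noninteracting electrons and an initially uncorrelated state. The current estimate (13) is an absolute one, so it does not resolve the small cotunneling current far from resonance.

## Appendix A: From one-particle matrices to many-body states

Call a pair $(X,N)$ admissible if $0\le N\le1-XX^\dagger$. Let $b_+$ and $b_-$ be columns of $M$ filled and $M$ empty auxiliary modes. The substitution

$$
c\mapsto Xc+\xi,\qquad \xi=N^{1/2}b_++(1-XX^\dagger-N)^{1/2}b_-
$$

preserves the anticommutation relations. Averaging over $b_\pm$ afterwards defines a map $\Phi_{X,N}$ on system operators with $\|\Phi_{X,N}(B)\|\le\|B\|$.

On a normally ordered monomial, Wick's theorem makes $\Phi_{X,N}$ a polynomial in $X$, $\bar X$ and $N$. The exact Heisenberg evolution is given by the same polynomial, so it equals $\Phi_{X_t,N_t}$.

For even $B$ the differential of this polynomial is

$$
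d\Phi(B)=\sum_{jk}\Big[d\bar X_{jk}\,c_k^\dagger\,\Phi([c_j,B])+dX_{jk}\,\Phi([B,c_j^\dagger])\,c_k+dN_{kj}\,\Phi(\{c_j,[B,c_k^\dagger]\})\Big].\tag{A1}
$$

To verify it, take a normally ordered monomial.

- Varying $\bar X_{jk}$ replaces the factor coming from $c_j^\dagger$ by $c_k^\dagger$. Anticommuting this to the far left leaves the monomial $[c_j,B]$.
- Varying $X_{jk}$ gives the second term in the same way, by moving $c_k$ to the far right.
- Varying $N_{kj}$ removes a contracted pair $\xi_j^\dagger,\xi_k$. Once these stand at the two ends, the string between them is even, so no further sign arises.

Let $v$ be a unit vector, and put $a=v^\dagger c$, $n=a^\dagger a$ and $\bar n=1-n$. For $dN=vv^\dagger$ the last term of Eq. (A1) contains

$$
\{a,[B,a^\dagger]\}=(aBa^\dagger-\bar nB\bar n)+(nBn-a^\dagger Ba)=\mathcal D^*[a^\dagger]B-\mathcal D^*[a]B,\tag{A2}
$$

where the star denotes the Heisenberg picture. The two brackets act on orthogonal subspaces, so this operator has norm at most $2\|B\|$. Using the singular value decomposition of $dX$ and the spectral decomposition of $dN$, we obtain

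$$
\|d\Phi(B)\|\le\big(4\|dX\|_1+2\|dN\|_1\big)\|B\| .
$$

Admissible pairs form a convex set, because $X\mapsto XX^\dagger$ is convex in the operator order. We may therefore integrate along a straight line. The trace distance of even states is attained on even observables, so the corresponding maps on states obey

$$
\tfrac12\|\Lambda_{X,N}\rho-\Lambda_{X',N'}\rho\|_1\le2\|X-X'\|_1+\|N-N'\|_1 .\tag{A3}
$$

Spectators do not change the right-hand side. For Gaussian states, which correspond to $X=X'=0$, the bound and the method of differentiating along a line are due to Bittel *et al.* [16].

It remains to justify Eq. (11). By Eq. (10), the pairs $(X_t',N_t')$ are admissible. They satisfy $X_{t+s}'=X_t'X_s'$ and $N_{t+s}'=N_t'+X_t'N_s'X_t'^\dagger$, so their maps form a semigroup. Its generator is Eq. (A1) at $(1,0)$, with

$$
\dot X=-ih'-\tfrac12(D^++D^-),\qquad \dot N=D^+ .
$$

The term $-ih'$ gives $i[c^\dagger h'c,B]$. Each term $-vv^\dagger/2$ in $\dot X$ gives $\mathcal D^*[v^\dagger c]B$. By Eq. (A2), a matching term $vv^\dagger$ in $\dot N$ turns this into $\mathcal D^*[c^\dagger v]B$. The generator is thus that of Eq. (9).

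## Appendix B: Derivation of the error bound

### 1. A contour estimate

For a matrix function we write $F^\sharp(z)=F(\bar z)^\dagger$. Let $P_\beta=\int_0^\infty X_s\Gamma_\beta X_s^\dagger\,ds$. Then $i(HP_\beta-P_\beta H^\dagger)=\Gamma_\beta$ and $\sum_\beta P_\beta=1$, and

$$
G\,\Gamma_\beta\,G^\sharp=i\,(GP_\beta-P_\beta G^\sharp).\tag{B1}
$$

We show that for $t\ge0$ and $\varphi\in\{f_\alpha,g_\alpha^+,g_\alpha^-\}$,

$$
\sum_\beta\Big\|\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\varphi\;G\Gamma_\beta G^\dagger-X_t\,\varphi(H)P_\beta\Big\|_1\le\eta_\alpha .\tag{B2}
$$

For a filled or empty lead $\varphi$ is constant and the left side vanishes. Otherwise write $\mu=\mu_\alpha$, $T=T_\alpha$ and $x_s=\epsilon_s-\mu$, and let $W$ collect all the $W_\beta$. We have

$$
G(z)W=(z-h)^{-1}W\,\big[1+\tfrac i2W^\dagger(z-h)^{-1}W\big]^{-1}.
$$

On the cuts, $\|W^\dagger(z-h)^{-1}W\|\le\eta_\alpha\le1/20$. Hence $H$ has no eigenvalue there, $\varphi(H)$ is defined, and

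$$
\|G(\mu\pm iy)W\|_2^2\le\Big(\frac{40}{39}\Big)^2\sum_s\frac{\Gamma_{ss}}{x_s^2+y^2},\qquad y\ge\pi T.\tag{B3}
$$

Close the contour in Eq. (B2) in the lower half-plane. For $T>0$ use arcs $|z-\mu|=2n\pi T$, on which $\varphi$ is uniformly bounded. The arcs do not contribute, since the integrand is $O(|z|^{-2})$. By Eq. (B1), the poles of $G$ give exactly $X_t\varphi(H)P_\beta$.

What remains is the integral of $e^{-izt}G\Gamma_\beta G^\sharp$ along $z=\mu-iy$ against a measure $d\nu(y)$. We claim that

$$
\int\frac{|d\nu(y)|}{x^2+y^2}\le\frac{0.94}{|x+i\pi T|}.\tag{B4}
$$

At $T=0$ we have $|d\nu|=dy/2\pi$, and the integral equals $1/(4|x|)$.

For $T>0$ put $y_n=(2n+1)\pi T$. If $\varphi=f_\alpha$, the measure consists of point masses of modulus $T$ at the $y_n$. If $\varphi=g_\alpha^\pm$, the jump across the cut is at most $2|\varphi|=2|2\cos(y/2T)|^{-1/2}$. In both cases the interval $[y_n,y_{n+1})$ carries a mass of at most

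$$
\frac{\sqrt2\,T}{\pi}\int_0^\pi\frac{du}{\sqrt{\sin u}}<2.37\,T .
$$

Moreover,

$$
T\sum_{n\ge0}\frac1{x^2+y_n^2}=\frac{\tanh(x/2T)}{4x}\le\frac{\pi/8}{|x+i\pi T|},
$$

where we used $\coth^2u\ge u^{-2}+2/3$. Since $2.37\,\pi/8<0.94$, Eq. (B4) follows.

Finally, the Cauchy–Schwarz inequality gives $\sum_\beta\|G\Gamma_\beta G^\sharp\|_1\le\|G(z)W\|_2\|G(\bar z)W\|_2$. Combining this with Eqs. (B3) and (B4) proves Eq. (B2), because $0.94\,(40/39)^2<1$.

### 2. The exact noise matrix

Define

$$
K_t=\sum_\alpha\int\frac{d\omega}{2\pi}\,e^{-i\omega t}f_\alpha\,G\Gamma_\alpha G^\dagger,\qquad \tilde K=\sum_\alpha f_\alpha(H)P_\alpha .
$$

The matrix $K_0$ is the exact steady one-particle density matrix, and $0\le K_0\le1$. By Eq. (B2), $\|K_t-X_t\tilde K\|_1\le\eta$. Since $\|X_t\|\le1$, the remainder $R_t=K_t-X_tK_0$ has $\|R_t\|_1\le2\eta$.

In the wide-band limit $A_t=(e^{-i\omega t}-X_t)GU$, so Eq. (2) becomes

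$$
N_t=K_0-X_tK_0X_t^\dagger-R_tX_t^\dagger-X_tR_t^\dagger .\tag{B5}
$$

### 3. The orthogonalization

At $t=0$ the integrals in Eq. (B2) are Hermitian, and their sum over $\beta$ lies between 0 and 1. It follows that

$$
\|\varphi(H)\|\le1.05,\qquad\sum_\beta\|\varphi(H)P_\beta-P_\beta\varphi(H)^\dagger\|_1\le2\eta_\alpha .\tag{B6}
$$

The solution of Eq. (7) is $Q^\pm=\sum_\alpha g_\alpha^\pm(H)P_\alpha g_\alpha^\pm(H)^\dagger$. By Eq. (B6), each term differs from $g_\alpha^\pm(H)^2P_\alpha$ by at most $2.1\eta_\alpha$ in trace norm. Thus

$$
\|Q^+-\tilde K\|_1\le2.1\eta,\qquad\|Q^++Q^--1\|_1\le4.2\eta\le0.21 .
$$

The eigenvalues of $S$ therefore lie in $[0.88,1.1]$. In particular $S$ is invertible, and $\|S-1\|_1\le4.2\eta/1.88\le2.25\eta$.

We now use the identities

$$
X_t'-e^{-iHt}=e^{-iHt}(S-1)-(S-1)X_t',\qquad Q^+-C'=(S-1)C'S+C'(S-1).\tag{B7}
$$

Since $\|X_t'\|\le1$ and $\|C'\|\le1$, they give

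$$
\|X_t'-X_t\|_1\le4.5\eta,\qquad\|C'-K_0\|_1\le(2.1\times2.25+2.1+1)\eta\le8\eta .
$$

Comparing Eqs. (11) and (B5),

$$
\|N_t'-N_t\|_1\le2\|C'-K_0\|_1+2\|X_t'-X_t\|_1+2\|R_t\|_1\le29\eta .
$$

Equation (A3) now yields $\mathcal E\le9\eta+29\eta=38\eta$. Applied to the pairs $(0,K_0)$ and $(0,C')$, it gives the steady-state bound $8\eta$.

### 4. The current

Write $A\simeq B$ if $\|A-B\|_1$ is at most a numerical constant times $\eta$, and abbreviate $g^\pm=g_\alpha^\pm(H)$. The net jump rate of lead $\alpha$ in the steady state is $I_\alpha'={\rm tr}\,\Gamma_\alpha Y$, where

$$
Y=g^{+\dagger}S^{-1}(1-C')S^{-1}g^+-g^{-\dagger}S^{-1}C'S^{-1}g^- .
$$

Summing the differences in Eq. (B6) over $\beta$ gives $g^\pm\simeq g^{\pm\dagger}$. Multiplying them by $f_\beta(H)$ before summing gives $g^\pm\tilde K\simeq\tilde Kg^{\pm\dagger}$. Hence $g^\pm K_0\simeq K_0g^\pm$. With $S\simeq1$ and $C'\simeq K_0$, we find

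$$
Y\simeq f_\alpha(H)-K_0\simeq\sum_\beta\int\frac{d\omega}{2\pi}\,(f_\alpha-f_\beta)\,G\Gamma_\beta G^\dagger .
$$

The trace of the last expression against $\Gamma_\alpha$ is the Landauer current. This proves Eq. (13).

## Appendix C: Derivation for energy-dependent leads

Here $\eta_0$ is sufficiently small, and all implied constants depend only on $k$. We write $A\simeq B$ for $\|A-B\|_1=O(\eta_0)$. For matrix functions we put $\|F\|_{\mathcal C}^2=\int_{\mathcal C}\|F(z)\|_2^2\,|dz|$, where $\mathcal C=\mathcal C_+\cup\mathcal C_-$, and similarly on other curves.

Two standard facts are used.

**(a)** The Cauchy integral of an $L^2$ function on a straight line lies in the Hardy space of each half-plane. Its restriction to any straight line, including one-sided boundary values, is bounded in $L^2$ with an absolute constant (Carleson embedding [17]). Applied to each matrix entry and each straight piece, this bounds Cauchy integrals between $\mathcal C_\pm$, $\partial\Omega$ and $\mathbb R$ independently of $M$.

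**(b)** Suppose the determinant of an analytic square matrix function has exactly $M$ zeros in $\Omega$, counted with multiplicity. Then its inverse is $Y_1(z-H_0)^{-1}Y_2$ plus an analytic function, where $H_0$ is an $M\times M$ matrix with these zeros as eigenvalues (Keldysh's theorem [18]).

### 1. Resonances

Let $\Delta=\min_{\mathcal C}r$. The function $r$ changes no faster than arclength, so $\eta_0\ge2\Gamma_0/\Delta$. It follows that $\|G\|\le2/r$ on and above $\mathcal C_-$, outside $\Omega$. The function $F=GU$ therefore satisfies

$$
\|F\|_{\mathcal C}^2\le8\eta_0,\qquad\sqrt{\Gamma_0}\,\sup_{\mathcal C}\|F\|\le\eta_0 .\tag{C1}
$$

For $0\le s\le1$, $\det(z-h-s\Sigma)$ does not vanish on $\partial\Omega$. At $s=1$ it thus has exactly $M$ zeros in $\Omega$, and they lie below the real axis by assumption 3.

Integrating $G-(z-h)^{-1}=G\Sigma(z-h)^{-1}$ gives $\|Z-1\|=O(\eta_0)$. Hence $Z=Y_1Y_2$ is invertible, and by (b) the principal part of $G$ is $(z-H)^{-1}Z$, with $H=Y_1H_0Y_1^{-1}$. This is the matrix $H$ of Eq. (19).

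For an analytic scalar $\varphi$ and an analytic matrix function $B$,

$$
\oint\varphi(z)(z-H)^{-1}B(z)\,dz=\varphi(H)\oint(z-H)^{-1}B(z)\,dz,\tag{C2}
$$

because $[\varphi(z)-\varphi(H)](z-H)^{-1}$ is analytic. In particular, the principal part of $F$ is

$$
F_0(z)=\oint_{\partial\Omega}\frac{d\zeta}{2\pi i}\frac{F(\zeta)}{z-\zeta}=(z-H)^{-1}V,\qquad z\notin\bar\Omega .
$$

By (a), $\|F_0\|_{\mathcal C}=O(\sqrt{\eta_0})$.

### 2. The propagator

Since $G$ is bounded in the upper half-plane, $X_t=\int e^{-i\omega t}FF^\dagger d\omega/2\pi$. Deforming the contour to $\mathcal C_-$ and using Eq. (C2) gives

$$
X_t=e^{-iHt}Z_1+\int_{\mathcal C_-}\frac{dz}{2\pi}\,e^{-izt}FF^\sharp ,
$$

with $Z_1$ independent of $t$. By Eq. (C1), the integral has trace norm $O(\eta_0)$. Setting $t=0$ shows that $Z_1\simeq1$. Multiplying by $Z_1^{-1}$ then gives

$$
e^{-iHt}\simeq X_t\quad\text{uniformly in }t\ge0 .\tag{C3}
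$$

In particular, $e^{-iHt}$ is uniformly bounded.

### 3. The noise matrix

Let $\mathbf h$ be the one-particle Hamiltonian of the system joined to leads with coupling matrix $U$. Its self-energy is $\Sigma$, and the system rows of $e^{-i\mathbf ht}$ are $(X_t,A_t(\omega))$. The system columns of $(z-\mathbf h)^{-1}$ have components $G(z)$ and $U(\omega)^\dagger G(z)/(z-\omega)$.

The time integral in Eq. (2) is the system block of $(e^{-izt}-e^{-i\mathbf ht})(z-\mathbf h)^{-1}$. After continuation down to $\mathcal C_-$, this gives

$$
A_t(z)=\big[e^{-izt}-X_t-J_t(z)\big]F(z),\qquad J_t(z)=\int_{\mathcal C_-}\frac{d\zeta}{2\pi}\frac{A_t(\zeta)U^\sharp(\zeta)}{z-\zeta}.\tag{C4}
$$

By (a) and Eq. (C1), $\|J_tF\|_{\mathcal C}\le O(\eta_0)\|A_t\|_{\mathcal C_-}$. The last norm is finite, since $U$ is square integrable. Equation (C4) implies

$$
\|A_t\|_{\mathcal C_-}\le2\|F\|_{\mathcal C}+O(\eta_0)\|A_t\|_{\mathcal C_-},
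$$

so $\|A_t\|_{\mathcal C_-}=O(\sqrt{\eta_0})$ uniformly in $t$.

Now decompose $A_t=\tilde A_t+e^{-izt}E-E_t$, where

$$
\tilde A_t=(e^{-izt}-e^{-iHt})F_0,\qquad E=F-F_0,\qquad E_t=(X_t+J_t)F-e^{-iHt}F_0 .
$$

The functions $A_t$, $\tilde A_t$ and $E$ are analytic near $\bar\Omega$, and hence so is $E_t$. The preceding bounds show that $E$ and $E_t$ have norm $O(\sqrt{\eta_0})$ on $\mathcal C$. Cauchy's formula and (a) give the same bound on $\mathbb R$.

For $E'\in\{E,E_t\}$ and every real $s$, we claim that

$$
\int\frac{d\omega}{2\pi}\,e^{-i\omega s}F_0\,\Pi\,E'^\dagger\simeq0 .\tag{C5}
$$

For $s\le0$, deform the contour to $\mathcal C_+$. No pole is crossed, and the Cauchy–Schwarz inequality applies. For $s>0$, deform it to $\mathcal C_-$. By Eq. (C2) the poles add the term $-e^{-iHs}\oint_{\partial\Omega}F_0\Pi E'^\sharp\,dz/2\pi$, which obeys the same estimate.

Insert the decomposition of $A_t$ in Eq. (2). The terms without $\tilde A_t$ are $O(\eta_0)$ by the bounds on $\mathbb R$, and the cross terms are $O(\eta_0)$ by Eq. (C5). Plancherel's theorem evaluates the remaining term, giving

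$$
N_t\simeq\int_0^tds\,e^{-iHs}V\Pi V^\dagger e^{iH^\dagger s}=Q^+-e^{-iHt}Q^+e^{iH^\dagger t}.\tag{C6}
$$

The same argument holds with $\Pi$ replaced by the identity. The left side is then $1-X_tX_t^\dagger$ by unitarity, and $Q^+$ is replaced by $Q^++Q^-$. As $t\to\infty$, $X_t\to0$ by the Riemann–Lebesgue lemma. We conclude that $Q^++Q^-\simeq1$, so $S$ is invertible and $S\simeq1$.

Equations (B7), (C3) and (C6) now give $X_t'\simeq X_t$ and $N_t'\simeq N_t$ uniformly in $t$. Equation (A3) completes the proof of Eq. (20).
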